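\documentclass[a4paper,10pt]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand\D{\mathcal D}
\newcommand\Dg{\widetilde{\mathcal D}}
\newcommand\Hc{\mathcal H}
\newcommand\Hg{\widetilde{\mathcal H}}
\newcommand\Oc{\mathcal O}
\newcommand\X{\mathbb X}
\newcommand\Z{\mathbb Z}
\newcommand\db{\mathcal D^b}
\newcommand\sh[2]{{}^{#1}\!{#2}}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\rad{rad}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\coh{coh}
\DeclareMathOperator\md{mod}

\newtheorem{Thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}

\title{Gradings and simple connectedness of quasitilted algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Le Meur's theorem that a connected quasitilted algebra
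$A$ over an algebraically closed field is simply connected exactly when
$HH^1(A)=0$. The proof rests on a dimension count for graded objects. It uses
no mutations, no connectedness theorem for tilting graphs and no dg categories.
\end{abstract}

\section*{Introduction}

Let $A$ be a basic connected finite dimensional algebra over an algebraically
closed field $k$. Every presentation $A\simeq kQ_A/I$ has a fundamental group
$\pi_1(Q_A,I)$ (\cite{MP}). One calls $A$ \emph{triangular} if $Q_A$ has no
oriented cycle, and \emph{simply connected} if in addition all these groups are
trivial (\cite{AS}). Skowro\'nski asked whether, for tame triangular algebras,
simple connectedness is detected by the Hochschild cohomology group $HH^1(A)$
(\cite{Sk}). The answer was found to be positive for tame tilted algebras in
\cite{AMP} and for tame quasitilted algebras in \cite{ACT}, where tameness was
conjectured to be superfluous.

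Recall that the \emph{quasitilted} algebras are the endomorphism algebras of
tilting objects in hereditary abelian $k$-categories with finite dimensional
$\Hom$ and $\Ext$ spaces (\cite{HRS}). The aim of this text is a new proof of
the following result of Le Meur (\cite{LMq}, building on \cite{LMp}).

\begin{Thm}\label{thm}
A basic connected finite dimensional quasitilted $k$-algebra $A$ is simply
connected if and only if $HH^1(A)=0$. When $A$ is tilted of type $Q$, these
conditions hold if and only if $Q$ is a tree.
\end{Thm}

The proof in \cite{LMq,LMp} lifts tilting complexes to a Galois covering one
mutation at a time, and then builds a derived equivalence between coverings. It
needs the connectedness of the graph of tilting objects. This is a substantial
theorem, due to Happel and Unger \cite{HU} for categories derived equivalent to
hereditary algebras, to Barot, Kussin and Lenzing \cite{BKL} in tubular type,
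and to Fu and Geng \cite{FG} in general.

We replace all of this by one observation (Lemma~\ref{lem:prop}): when the
grading of an indecomposable graded complex is forgotten, its direct summands
have positively proportional dimension vectors. The grading group is arbitrary.
For reasons of sign, a hereditary heart then lifts to the graded derived
category. Simple modules, or line bundles and exceptional simple sheaves, are
lifted by counting in the Grothendieck group, and on these objects the theorem
is easy to read off. As in \cite{LMq}, we start from the classification of
hereditary categories with a tilting object and from the derived invariance of
$HH^1$. Apart from these we quote only basic facts, which are stated where they
are needed.

Several ingredients have precedents. The passage from fundamental groups to
gradings comes from \cite{Gr,MP}. The reduction to a convenient derived
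equivalent algebra, and the transfer of a covering through a lifted tilting
object, are Le Meur's (\cite{LMt,LMp,LMq}). He also proved, as a consequence of
his mutation argument, that coverings of piecewise hereditary algebras of type
$Q$ are piecewise hereditary (\cite{LMp}); compare
Proposition~\ref{prop:heart}. The proof of Lemma~\ref{lem:prop} uses the
standard theory of graded local rings (see \cite{GG,NV}). The second half of
Proposition~\ref{prop:quiver} combines the known principle that rigid modules
are gradable over $\Z$ or a free group (see \cite{KMV,PPW}) with the link
between derivations and gradings (\cite{FGM}).

Section~1 sets up the notation. In Section~2 we lift the hereditary heart.
Section~3 applies this to path algebras and to weighted projective lines, and
Section~4 deduces Theorem~\ref{thm}.

\section{Notations}

Modules are finite dimensional right modules, and paths are composed from right
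to left. Let $\Lambda$ be a basic connected triangular algebra. A
\emph{grading} of $\Lambda$ by a group $G$ is an algebra grading
$\Lambda=\bigoplus_{g\in G}\Lambda_g$ together with a complete set of primitive
orthogonal idempotents $e_1,\dots,e_n\in\Lambda_1$. We call it \emph{trivial}
if there are $g_1,\dots,g_n\in G$ such that
\[
e_y\Lambda e_x\subseteq\Lambda_{g_y^{-1}g_x}\qquad\text{for all }x,y.
\]
We put $P_x=e_x\Lambda$, so that $\Hom(P_x,P_y)=e_y\Lambda e_x$ and
$\End(P_x)=k$. The radical $\bigoplus_{x\ne y}e_y\Lambda e_x$ is a graded
ideal.

Given a grading, let $\D=\db(\md\Lambda)$, let $\Dg$ be the bounded derived
category of graded modules, and let $F\colon\Dg\to\D$ forget the grading. (This
is the push-down functor of the associated covering.) Both categories are
$\Hom$-finite and Krull--Schmidt, and $F$ reflects isomorphisms. We call $X$ a
\emph{lift} of $Y$, and $Y$ \emph{gradable}, if $FX\simeq Y$. The group $G$
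acts on $\Dg$ by $(\sh gM)_h=M_{g^{-1}h}$. Since $\Lambda$ is triangular, every
object of $\Dg$ is isomorphic to a bounded complex of finite sums of modules
$\sh g{P_x}$. Computing with such complexes gives
\begin{equation}\label{eq:cov}
\Hom_\D(FX,FY)=\bigoplus_{g\in G}\Hom_{\Dg}(\sh gX,Y).
\end{equation}
The elements of the summand indexed by $g$ are \emph{homogeneous of degree
$g$}, and degrees multiply under composition. Replacing $X,Y$ by
$\sh gX,\sh hY$ turns the degree $d$ into $hdg^{-1}$. We constantly use two
consequences of \eqref{eq:cov}: a nonzero morphism $FX\to FY$ has a nonzero
homogeneous component, and a one dimensional space $\Hom_\D(FX,FY)$ consists of
homogeneous morphisms.

The Serre functor of $\D$ is $-\otimes^{\mathbb L}_\Lambda\Lambda^*$, where
$\Lambda^*=\Hom_k(\Lambda,k)$. It preserves gradability, because $\Lambda^*$ is
a graded bimodule, with $(\Lambda^*)_g=(\Lambda_{g^{-1}})^*$.

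The group $K_0(\D)$ has basis $[P_1],\dots,[P_n]$. We identify it with $\Z^n$
through dimension vectors: the $x$-th coordinate of $[Y]$ is
$\sum_m(-1)^m\dim\Hom(P_x,Y[m])$.

We write $\coh\X$ for the hereditary category of coherent sheaves on a weighted
projective line $\X$ (\cite{GL}). Its Grothendieck group carries integral
linear forms $\rk$ and $\deg$. A nonzero sheaf has either positive rank, or
rank zero and positive degree.

\section{Lifting a hereditary heart}

\subsection{Trivial gradings}

The first lemma is well known (see \cite{Gr,MP}). We recall the argument.

\begin{lem}\label{lem:sc}
The algebra $\Lambda$ is simply connected if and only if all its gradings are
trivial.
\end{lem}

\begin{proof}
Let $\Lambda\simeq kQ/I$ be a presentation. The ideal $I$ is spanned by paths
and by minimal relations, that is, linear combinations of parallel paths which
lie in $I$ and have no proper nonempty subsum in $I$. The group $\pi_1(Q,I)$
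consists of the closed walks at a vertex $o$, up to the homotopy which
identifies the paths occurring in a minimal relation.

Choose a spanning tree and let $\gamma_x$ be the walk from $x$ to $o$ in it.
Giving an arrow $a\colon x\to y$ the degree $[\gamma_ya\gamma_x^{-1}]$ makes
$I$ homogeneous, so it grades $\Lambda$ by $\pi_1(Q,I)$. The arrows of the tree
have degree $1$. If this grading is trivial, the $g_x$ are therefore all equal,
and every arrow has degree $1$. These degrees generate $\pi_1(Q,I)$, which is
thus trivial.

Conversely, take any grading. Lifting homogeneous bases of the spaces
$e_y(\rad\Lambda/\rad^2\Lambda)e_x$ to homogeneous elements of
$e_y\Lambda e_x$ gives a presentation with $I$ homogeneous. The paths in a
minimal relation then have equal degrees, so homotopic walks have equal
degrees. If $\pi_1(Q,I)=1$, all walks from $x$ to $o$ have the same degree
$g_x$, and every path from $x$ to $y$ has degree $g_y^{-1}g_x$.
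\end{proof}

For the rest of this section we fix a grading of $\Lambda$. Its triviality can
be tested on any gradable generators.

\begin{lem}\label{lem:test}
Let $X_1,\dots,X_r\in\Dg$ be such that the $FX_i$ generate $\D$ as a thick
subcategory. Suppose that there are $h_1,\dots,h_r\in G$ such that
$\Hom(FX_i,FX_j[m])$ is concentrated in degree $h_j^{-1}h_i$ for all $i,j,m$.
Then the grading of $\Lambda$ is trivial.
\end{lem}

\begin{proof}
After replacing $X_i$ by $\sh{h_i}{X_i}$, we may assume that all $h_i$ equal
$1$. Let $\mathcal T\subseteq\Dg$ be the thick subcategory generated by the
$X_i$. By d\'evissage, $\Hom(\sh gX,Y)=0$ for $X,Y\in\mathcal T$ and $g\neq1$.
So $F$ is fully faithful on $\mathcal T$. Its essential image is then thick,
hence equal to $\D$, and $P_x$ has a lift $Y_x\in\mathcal T$. The space
$\Hom(FP_x,FY_x)$ is one dimensional, so $Y_x\simeq\sh{g_x}{P_x}$ for some
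$g_x$. All morphisms $FY_x\to FY_y$ have degree $1$, which means that
$e_y\Lambda e_x$ is concentrated in degree $g_y^{-1}g_x$.
\end{proof}

\subsection{Direct summands of a graded indecomposable}

\begin{lem}\label{lem:prop}
Let $Z\in\Dg$ be indecomposable and let $R=\End_\D(FZ)$.
\begin{enumerate}
\item[(a)] For every nonzero direct summand $Y$ of $FZ$ there is a rational
number $c>0$ such that
\[
\dim\Hom(P_x,Y[m])=c\,\dim\Hom(P_x,FZ[m])\qquad\text{for all }x,m.
\]
In particular $[Y]=c\,[FZ]$.
\item[(b)] If all nonzero homogeneous elements of $R$ are invertible, then
$[FZ]$ is divisible by $\dim R$ in $K_0(\D)$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:cov}, $R$ is a graded algebra and $R_1=\End_{\Dg}(Z)$ is local. A
proper graded left ideal meets $R_1$ inside $\rad R_1$. Hence the sum $J$ of
all proper graded left ideals is proper, and it is the only maximal one. A
simple graded left $R$-module is generated by any nonzero homogeneous element,
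whose annihilator must be $J$. So every finite dimensional graded left
$R$-module $V$ has a filtration whose factors are all isomorphic to $R/J$ as
ungraded modules.

Let $\varepsilon\in R$ be an idempotent with image $Y$; it need not be
homogeneous. The filtration gives
\[
\dim\varepsilon V=c\,\dim V,\qquad\text{where }
c=\frac{\dim\varepsilon(R/J)}{\dim R/J}.
\]
The case $V=R$ shows that $c>0$, and the case $V=\Hom(P_x,FZ[m])$ gives (a).
Under the hypothesis of (b) we have $J=0$, so $\dim R$ divides $\dim V$ for
every $V$.
\end{proof}

\subsection{The graded heart}

Assume now that $\D$ is triangle equivalent to $\db(\Hc)$, where $\Hc$ is
$\md kQ$ or $\coh\X$, and identify these two categories. Every indecomposable
object of $\D$ lies in some $\Hc[b]$. Moreover, the class of a nonzero object
of $\Hc$ is never a negative multiple of the class of another one, as one sees
from dimension vectors over $kQ$ or from $(\rk,\deg)$. Put
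\[
\Hg=\{Z\in\Dg\mid FZ\in\Hc\}.
\]

\begin{prop}\label{prop:heart}
Every indecomposable object of $\Dg$ lies in some $\Hg[b]$. Consequently $\Hg$
is the heart of a bounded $t$-structure on $\Dg$. It is a $G$-stable abelian
category, and $F\colon\Hg\to\Hc$ is exact and faithful.
\end{prop}

\begin{proof}
Let $Z\in\Dg$ be indecomposable, and let $Y\in\Hc[b]$ and $Y'\in\Hc[b']$ be
nonzero summands of $FZ$. Choose $x,m$ with $\Hom(P_x,FZ[m])\ne0$, and let
$P_x\in\Hc[a]$. By Lemma~\ref{lem:prop}(a), $P_x$ has nonzero morphisms to both
$Y[m]$ and $Y'[m]$. As $\Hc$ is hereditary, $b+m-a$ and $b'+m-a$ belong to
$\{0,1\}$. By the same lemma, $[Y]$ is a positive multiple of $[Y']$, so $b$
and $b'$ have the same parity. Hence $b=b'$.

Now take the preimages under $F$ of the two halves of the standard
$t$-structure of $\db(\Hc)$. They are orthogonal because $F$ is faithful. The
first assertion provides (split) truncation triangles, and boundedness.
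\end{proof}

We recall Ringel's simplification lemma (\cite[1.2]{Ri}). In an abelian
category, take a family of objects whose endomorphism rings are division rings
and with no nonzero morphisms between distinct members. Then the objects having
a finite filtration by members of the family form a subcategory closed under
kernels, cokernels and extensions, and its simple objects are the members of
the family.

\begin{prop}\label{prop:length}
If all objects of $\Hg$ have finite length, then so do all objects of $\Hc$,
and every simple object of $\Hc$ is gradable.
\end{prop}

\begin{proof}
Let $M\in\Hg$ be simple. For $Z\in\Hg$, let $\ell(Z)$ be the number of
composition factors of $Z$ in the $G$-orbit of $M$. This defines a
$G$-invariant linear form on $K_0(\Hg)=K_0(\Dg)$. Define
$\varphi\colon K_0(\D)\to\Z$ by $\varphi[P_x]=\ell(P_x)$. The $\sh g{P_x}$
generate $K_0(\Dg)$, so $\ell(Z)=\varphi[FZ]$ for all $Z$. In particular
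$\varphi[FM]=1$. By Schur's lemma and \eqref{eq:cov}, Lemma~\ref{lem:prop}(b)
applies to $M$. Thus $\dim\End(FM)$ divides $1$, that is, $\End(FM)=k$.

For the same reason, $\Hom(FM,FM')=0$ when $M,M'$ are simple objects in
different orbits. So the simplification lemma applies to the objects $FM$, one
for each orbit. Let $\mathcal W\subseteq\Hc$ be the resulting subcategory. The
objects of $\db(\Hc)$ with cohomology in $\mathcal W$ form a triangulated
subcategory. It contains $F\Hg$, hence all gradable objects, hence the $P_x$.
It is therefore all of $\D$. So $\mathcal W=\Hc$, and the $FM$ are the simple
objects of $\Hc$.
\end{proof}

\section{Simple connectedness in the two derived types}

In this section $A$ is a basic connected triangular algebra.

\subsection{Path algebras}

\begin{prop}\label{prop:quiver}
Suppose that $\db(\md A)\simeq\db(\md kQ)$, where $Q$ is a finite connected
quiver without oriented cycles. Then $A$ is simply connected if and only if $Q$
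is a tree.
\end{prop}

\begin{proof}
Suppose that $Q$ is a tree, and take any grading of $\Lambda=A$. Let
$\Hc=\md kQ$. Since $F$ is exact and faithful, all objects of $\Hg$ have finite
length. By Proposition~\ref{prop:length}, the simple $kQ$-modules $S_i$ have
lifts. The nonzero spaces $\Hom(S_i,S_j[m])$ are the $\End(S_i)=k$ and one
space $\Ext^1(S_i,S_j)=k$ for each edge of the tree. Each of the latter is
concentrated in a single degree. Proceeding outwards from a root, we can choose
$h_i\in G$ so that this degree is $h_j^{-1}h_i$. The grading is trivial by
Lemma~\ref{lem:test}, and $A$ is simply connected by Lemma~\ref{lem:sc}.

Suppose that $Q$ is not a tree, and choose an arrow $\alpha$ whose removal
leaves $Q$ connected. Grade $\Lambda=kQ$ by the additive group of $k$, with
arrow degrees $w(\alpha)=1$ and $w(a)=0$ for $a\neq\alpha$. This grading is not
trivial.

We claim that every $kQ$-module $N$ with $\Ext^1(N,N)=0$ is gradable. Write
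$N_a\colon N_y\to N_x$ for the action of an arrow $a\colon x\to y$. The
standard projective resolution shows that $\Ext^1(N,N)$ is the cokernel of
\[
\bigoplus_x\End_k(N_x)\longrightarrow\bigoplus_{a\colon x\to y}\Hom_k(N_y,N_x),
\qquad(\delta_x)\longmapsto(\delta_xN_a-N_a\delta_y).
\]
So there are $\delta_x$ with $\delta_xN_a-N_a\delta_y=w(a)N_a$ for all $a$.
Then $N_a$ maps the generalised $\lambda$-eigenspace of $\delta_y$ into the
generalised $(\lambda+w(a))$-eigenspace of $\delta_x$. These eigenspaces grade
$N$, as claimed.

Let $T\in\db(\md kQ)$ be the image of $A$. It generates $\db(\md kQ)$ as a
thick subcategory, $\End(T)\simeq A$, and $\Hom(T,T[m])=0$ for $m\ne0$. Its
indecomposable summands are thus shifts of modules $N$ as above, and they have
lifts. By \eqref{eq:cov} these lifts define a grading of $A$. If it were
trivial, Lemma~\ref{lem:test} would show that the grading of $kQ$ is trivial.
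Hence $A$ is not simply connected, by Lemma~\ref{lem:sc}.
\end{proof}

\subsection{Weighted projective lines}

Let $\X$ have $t\geqslant3$ exceptional points $\lambda_1,\dots,\lambda_t$,
with weights $p_i\geqslant2$, and let $p$ be the least common multiple of the
weights. The line bundles are the $\Oc(\vec x)$, where $\vec x$ runs through
the abelian group generated by $\vec x_1,\dots,\vec x_t$ subject to
$p_1\vec x_1=\dots=p_t\vec x_t=:\vec c$. The number $\deg\Oc(\vec x)$ is
additive in $\vec x$, with $\deg\Oc(\vec x_i)=p/p_i$. We write
$\langle-,-\rangle=\dim\Hom-\dim\Ext^1$ and use the following facts from
\cite{GL}.

\begin{enumerate}
\item[(X1)] Every sheaf is the direct sum of a vector bundle and a torsion
sheaf. The torsion sheaves are those of rank $0$, and also those of finite
length. Subsheaves of bundles are bundles, and a bundle of rank $r$ has a
filtration by $r$ line bundles. The Serre functor is $\tau[1]$, where $\tau$ is
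the twist by $(t-2)\vec c-\sum_i\vec x_i$.
\item[(X2)] Torsion sheaves decompose according to their support, and there are
no morphisms or extensions between different points. The functor $\tau$
permutes cyclically the simple sheaves at each point; there are $p_i$ of them
at $\lambda_i$ and one at every other point. An indecomposable torsion sheaf is
uniserial and is determined by its length and its top $S$. Its composition
factors, from the top, are $S,\tau S,\tau^2S,\dots$
\item[(X3)] Let $L$ be a line bundle. At each point there is exactly one simple
sheaf $S$ with $\Hom(L,S)\neq0$, and this space is one dimensional. At
$\lambda_i$, the kernel of $L\to S$ is $L(-\vec x_i)$.
\item[(X4)] If $\vec y-\vec x=l\vec c+\sum_il_i\vec x_i$ with
$0\leqslant l_i<p_i$, then $\langle\Oc(\vec x),\Oc(\vec y)\rangle=l+1$.
\item[(X5)] For a line bundle $L$, the distinct bundles $L(j\vec x_i)$, where
$1\leqslant i\leqslant t$ and $0\leqslant j\leqslant p_i$, are the
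indecomposable summands of a tilting object. Its endomorphism algebra is the
canonical algebra $C$. The quiver of $C$ consists of $t$ arms from $L$ to
$L(\vec c)$. Each arrow spans the one dimensional space
$\Hom(L(j\vec x_i),L((j+1)\vec x_i))$. The compositions $u_1,\dots,u_t$ along
the arms are pairwise linearly independent in the two dimensional space
$\Hom(L,L(\vec c))$.
\end{enumerate}

We need two consequences. Let $E,E'$ be nonzero bundles and let $N$ be a
nonzero torsion sheaf. Since $E$ has a line bundle as a quotient and $N$ has a
simple subsheaf, (X2) and (X3) give
\begin{equation}\label{eq:tors}
\Hom(E,\tau^jN)\neq0\quad\text{and}\quad\Hom(\tau^{j'}E,N)\neq0
\qquad\text{for some }j,j'\geqslant0.
\end{equation}
Next, (X4) gives
$\langle\Oc(\vec x),\Oc(\vec y)\rangle>\frac1p\deg\Oc(\vec y-\vec x)-t$.
Summing over the factors of line bundle filtrations, we get
\begin{equation}\label{eq:rr}
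\dim\Hom(E,E')\;>\;\tfrac1p\,(\rk E\,\deg E'-\rk E'\,\deg E)-t\,\rk E\,\rk E'.
\end{equation}

\begin{lem}\label{lem:sheaves}
Suppose that $\db(\md A)\simeq\db(\coh\X)$. For every grading of $A$, some line
bundle is gradable, and so are all simple sheaves at the points $\lambda_i$.
\end{lem}

\begin{proof}
Take $\Lambda=A$ and $\Hc=\coh\X$. We apply the words rank, degree, bundle and
torsion to objects of $\Hg$ by means of $F$. By (X1) and
Lemma~\ref{lem:prop}(a), an indecomposable object of $\Hg$ is either a bundle
or torsion. By Proposition~\ref{prop:heart}, the classes $[FZ]$ with $Z\in\Hg$
generate $K_0(\D)$, so $\Hg$ contains a nonzero bundle. It also contains a
nonzero torsion object. Otherwise the rank would bound the length in $\Hg$, and
Proposition~\ref{prop:length} would force all sheaves to have finite length.
Recall finally that $\tau$ preserves gradability.

\medskip\noindent$\bullet$ \textbf{A line bundle.}
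Let $E\in\Hg$ be a nonzero bundle of least rank $\rho$. Let
$\Theta\subseteq K_0(\D)$ be the subgroup generated by the classes of the
torsion objects of $\Hg$. By \eqref{eq:tors}, every nonzero bundle in $\Hg$ has
a nonzero morphism to a torsion object of $\Hg$. The kernel has the same rank
and smaller degree. Iterating, we find subobjects $E_0\subseteq E$ with $E/E_0$
torsion and $\deg E_0$ arbitrarily negative.

We show by induction on the rank that $[FZ]\in\Z[FE]+\Theta$ for all $Z\in\Hg$.
We may assume that $Z$ is a nonzero bundle. By \eqref{eq:rr}, there is a
nonzero morphism $\sh g{E_0}\to Z$ for some such $E_0$ and some $g$. Its image
is a nonzero bundle, so it has rank at least $\rho$. Its kernel is thus a
bundle of rank $0$, and vanishes. The cokernel has smaller rank than $Z$, and
$[FE_0]\in[FE]+\Theta$. This completes the induction.

Hence $K_0(\D)=\Z[FE]+\Theta$. It follows that $\rho=1$, and that $\Theta$
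contains every class of rank $0$.

\medskip\noindent$\bullet$ \textbf{The simple sheaves at $\lambda_i$.}
Let $S$ be one of them. Then $[S]\in\Theta$, and $\langle S,S\rangle=1$ because
$p_i\geqslant2$. Torsion objects of $\Hg$ have finite length, so there is a
simple object $M$ of $\Hg$ which is torsion and satisfies
$\langle S,FM\rangle\neq0$. By Lemma~\ref{lem:prop}(a), $\langle S,-\rangle$ is
nonzero on every indecomposable summand of $FM$. So $U=FM$ is supported at
$\lambda_i$.

Since $M$ is simple, every nonzero morphism to $M$ in $\Hg$ is an epimorphism.
By \eqref{eq:cov}, any gradable sheaf with a nonzero morphism to $U$ therefore
has $U$ as a quotient. By \eqref{eq:tors}, this applies to one of the line
bundles $\tau^{j}FE$. So $U$ has a simple top, by (X3), and is uniserial. If
$U$ were not simple, there would be a nonzero morphism
$\tau U\twoheadrightarrow\rad U\subseteq U$, and $U$ would be a quotient of
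$\tau U$. This is impossible because their tops are not isomorphic. Thus $U$ is
simple, and its $\tau$-translates are all the simple sheaves at $\lambda_i$.
\end{proof}

\begin{prop}\label{prop:wpl}
If $\db(\md A)\simeq\db(\coh\X)$ with $t\geqslant3$, then $A$ is simply
connected. Moreover $HH^1(C)=0$.
\end{prop}

\begin{proof}
Take any grading of $A$. If a line bundle $L'$ is gradable, then so is
$L'(-\vec x_i)$. Indeed, the morphism $L'\to S$ of (X3) is homogeneous, by
Lemma~\ref{lem:sheaves} and \eqref{eq:cov}, and we can take its kernel in
$\Hg$. Starting from a gradable line bundle, which we write as $L(\vec c)$, we
thus obtain lifts of all the bundles in (X5). They define a grading of $C$ in
which the arrows, and hence the $u_i$, are homogeneous.

A graded plane with three pairwise independent homogeneous vectors is
concentrated in one degree. So all the $u_i$ have the same degree. Delete the
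last arrow of every arm but the first. What remains is a spanning tree, so we
can choose $h_x\in G$ such that each of its arrows $x\to y$ has degree
$h_y^{-1}h_x$. The same formula holds for the deleted arrows, because $u_i$ and
$u_1$ have equal degrees. By Lemma~\ref{lem:test} the grading of $A$ is
trivial, and $A$ is simply connected by Lemma~\ref{lem:sc}.

The vanishing of $HH^1(C)$ is known (\cite{Ha98}) and has the same proof. Up to
an inner derivation, a derivation $\delta$ of $C$ kills the vertex idempotents.
It then multiplies each arrow $a$ by a scalar $\mu_a$. The $u_i$ are
eigenvectors of $\delta$, so they have a common eigenvalue. As above, there are
$\nu_x\in k$ with $\mu_a=\nu_y-\nu_x$ for every arrow $a\colon x\to y$. Thus
$\delta$ is the commutator with $\sum_x\nu_xe_x$.
\end{proof}

\section{Proof of Theorem~\ref{thm}}

Let $A$ be basic, connected and quasitilted. By \cite{HRS}, $A$ is triangular
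and is derived equivalent to a connected hereditary abelian category with a
tilting object. By Happel's classification (\cite[Thm.~3.1]{Ha01}), such a
category is derived equivalent to $\md kQ$, for a finite connected quiver $Q$
without oriented cycles, or to $\coh\X$, for a weighted projective line $\X$.
If $\X$ has at most two exceptional points, its canonical algebra is a path
algebra (\cite{GL}), and we are in the first case. Recall also that derived
equivalent algebras have isomorphic Hochschild cohomology (\cite{Ric}).

Suppose first that $\db(\md A)\simeq\db(\md kQ)$. This includes the case where
$A$ is tilted of type $Q$. Then $HH^1(A)\simeq HH^1(kQ)$, which vanishes
exactly when $Q$ is a tree (\cite[1.6]{Ha89}). By
Proposition~\ref{prop:quiver}, this happens exactly when $A$ is simply
connected. Both assertions of the theorem follow in this case.

Otherwise $\db(\md A)\simeq\db(\coh\X)\simeq\db(\md C)$, where $\X$ has at
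least three exceptional points. By Proposition~\ref{prop:wpl}, $A$ is simply
connected and $HH^1(A)\simeq HH^1(C)=0$. \hfill$\square$

\end{document}
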